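\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}

\begin{document}

\title{\textbf{Nonexistence for the Yamabe problem on complete conformally flat manifolds of uniformly positive scalar curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\ge3$, we construct a complete locally conformally flat manifold whose scalar curvature lies between two positive constants and whose conformal class contains no complete metric of constant scalar curvature. For $n\ge5$, we show that constant positive scalar curvature is already obstructed on some geometrically finite Kleinian manifolds of uniformly positive scalar curvature, and we determine the behavior of all solutions near a cusp.
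\end{abstract}

\section{Introduction}

This paper is concerned with positive solutions of
\begin{equation}\label{eq:main}
L_gu:=-\Delta_gu+\frac{n-2}{4(n-1)}R_gu=\kappa u^{\frac{n+2}{n-2}}\quad\mbox{on }M,\qquad \kappa\in\{-1,0,1\},
\end{equation}
where $(M,g)$ is a complete noncompact manifold of dimension $n\ge3$ and $R_g$ is its scalar curvature. The noncompact Yamabe problem, raised by Yau \cite{Yau} and Kazdan \cite{Kaz}, asks for a solution such that the constant scalar curvature metric $u^{\frac4{n-2}}g$ is complete.

On a closed manifold a solution always exists, by the work of Yamabe, Trudinger, Aubin and Schoen; see \cite{LP}. In the noncompact case there are counterexamples of Jin \cite{Jin} and of Aviles and McOwen \cite{AM}, which rely on negative curvature. A uniform sign condition can restore solvability: the problem has a solution whenever $R_g\le-1$ on all of $M$; see \cite{AM}, and \cite{HN} for later developments. We consider the opposite condition $R_g\ge1$. Under positivity assumptions, Kim \cite{Kim}, Gro{\ss}e \cite{Gr} and Wei \cite{Wei} gave criteria for the existence of solutions of \eqref{eq:main}, without asserting completeness. Zhang \cite{Zh} found manifolds with $R_g>0$ on which there is no solution with $\kappa=1$. To our knowledge, the literature contains no manifold with $R_g\ge1$ on which all three signs of $\kappa$ are excluded.

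Much of the evidence for solvability comes from locally conformally flat manifolds. By Schoen and Yau \cite{SY} (see also \cite{LUY}), such a manifold with $R_g\ge1$ is a quotient $\Omega/\Gamma$ of a domain $\Omega\subset\Sp^n$ by a Kleinian group. When $\Gamma$ is trivial, complete solutions with $\kappa=1$ exist for large classes of domains, by Schoen \cite{S} and Mazzeo and Pacard \cite{MP}; see also \cite{BP} and the recent preprints \cite{CM,LiZ}. Capacity criteria for $\kappa=-1$ and $\kappa=0$ were found by Labutin \cite{Lab} and Karakhanyan \cite{Kar}. Our main result is that $R_g\ge1$ does not imply solvability, even in this class.

\begin{thm}\label{thm:a}
For every $n\ge3$ there is a complete, connected, locally conformally flat $n$-manifold $(M,g)$ with $1\le R_g\le C$ such that no complete metric conformal to $g$ has constant scalar curvature. If $n\ge5$, then $g$ can be chosen with bounded sectional curvature.
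\end{thm}

These manifolds have infinite topological type, and we do not know whether that can be avoided. For $\kappa=1$ it can, if $n\ge5$. For flat manifolds, nonexistence with $\kappa=1$ follows at once from the Liouville theorem of Caffarelli, Gidas and Spruck \cite{CGS} on the universal cover $\R^n$. That argument is not available for the nonelementary groups in our second result.

\begin{thm}\label{thm:b}
Let $1\le r<\frac{n-2}2$ be an integer. There is a nonelementary geometrically finite Kleinian group $\Gamma$, with domain of discontinuity $\Omega\subset\Sp^n$, such that
\[
\Omega/\Gamma\cong(\R^{n-r}\times\T^r)\,\#\,N(\Sp^1\times\Sp^{n-1})
\]
for some $N$, and the following holds. The conformal class of $\Omega/\Gamma$ contains a complete metric of finite volume, bounded curvature and scalar curvature at least $1$, but no complete metric of constant positive scalar curvature.
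\end{thm}

The presence of a cusp is not an obstruction by itself. The product of a cusped hyperbolic $(r+1)$-manifold with $\Sp^{n-r-1}$ is complete and locally conformally flat, and has constant positive scalar curvature. The next theorem shows that this product is the only possible behavior of a complete solution in a cusp.

\begin{thm}\label{thm:c}
Let $1\le r<\frac{n-2}2$, let $\T^r$ be a flat torus, and let $u$ be a positive solution of
\begin{equation}\label{eq:cusp}
-\Delta u=u^{\frac{n+2}{n-2}}\quad\mbox{in }\{(x,y)\in\R^{n-r}\times\T^r:\ |x|>1\}.
\end{equation}
Then, as $|x|\to\infty$, either $|x|^{n-r-2}u$ stays between two positive constants, or
\[
|x|^{\frac{n-2}2}u(x,y)\to\Big(\frac{(n-2)(n-2-2r)}4\Big)^{\frac{n-2}4}\quad\mbox{uniformly}.
\]
\end{thm}

If $r\ge\frac{n-2}2$, then \eqref{eq:cusp} has no positive solution. Its average over $\T^r$ would be a supersolution in an exterior domain of $\R^{n-r}$, with an exponent for which none exists; see, e.g., \cite{BVP}. For solutions independent of $y$, results like Theorem \ref{thm:c} go back to Gidas and Spruck \cite{GS} and Bidaut-V\'eron and V\'eron \cite{BVV}. The case $r=0$ is the isolated singularity problem of \cite{CGS}, where the Fowler solutions are complete and have arbitrarily thin necks.

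The absence of thin necks for $r\ge1$ is what produces the obstruction. We prove that a solution which is small on one fixed compact part of the cusp is incomplete. We then attach handles, away from the cusp, until the bottom of the spectrum of $L_g$ is nearly zero. The conformal class still contains a complete metric with $R_g\ge1$, but every solution with $\kappa=1$ is now forced to be small. For $n=3,4$ there are no admissible cusps, and we use a slowly varying chain of scalar flat pieces in their place. A separate end excludes $\kappa\le0$.

Section \ref{sec:pre} collects the analytic tools, and Section \ref{sec:surgery} the conformal surgeries. Cusps are analyzed in Section \ref{sec:cusp}, where Theorem \ref{thm:c} is proved. The chain is constructed in Section \ref{sec:chain}. Theorems \ref{thm:b} and \ref{thm:a} are proved in Sections \ref{sec:pos} and \ref{sec:nonpos}, respectively.

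\section{Preliminaries}\label{sec:pre}

Throughout, we write
\[
m=\frac{n-2}2,\qquad p=\frac{n+2}{n-2}=1+\frac2m,\qquad V_g=\frac{n-2}{4(n-1)}R_g,
\]
\[
Q_g(\eta)=\int_M(|\nabla\eta|^2+V_g\eta^2)\,\ud v_g,\qquad \lambda(g)=\inf_\eta\frac{Q_g(\eta)}{\int_M\eta^2\,\ud v_g},
\]
where $\eta\not\equiv0$ ranges over compactly supported Lipschitz functions. If $g'=w^{2/m}g$, then the length element is multiplied by $w^{1/m}$, and $V_{g'}=w^{-p}L_gw$, $Q_{g'}(\eta)=Q_g(w\eta)$. The Euclidean ball of center $z$ and radius $\rho$ is $B_\rho(z)$, and $B_\rho=B_\rho(0)$.

We shall use Schoen's Harnack inequality. A proof by the method of moving spheres is given in \cite{LZ}.

\begin{prop}\label{prop:schoen}
If $u>0$ and $-\Delta u=u^p$ in $B_{3\rho}\subset\R^n$, then
\[
\sup_{B_\rho}u\cdot\inf_{B_{2\rho}}u\le C(n)\rho^{2-n}.
\]
\end{prop}

It will be combined with the standard point selection of blow-up analysis.

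\begin{lem}\label{lem:select}
Let $u>0$ solve $-\Delta u=u^p$ near $\overline{B_\rho(z)}$, and suppose that $A:=\rho\,u(z)^{1/m}\ge4$. Then there is a ball $B_\delta(\bar z)\subset B_\rho(z)$ such that
\[
\delta\le\rho/A\qquad\mbox{and}\qquad u(\bar z)\int_{B_\delta(\bar z)}u^p\ge c(n)>0.
\]
\end{lem}

\begin{proof}
Let $\bar z$ maximize $(\rho-|\cdot-z|)^mu$ in $B_\rho(z)$. Put $2\mu=\rho-|\bar z-z|$ and $\delta=u(\bar z)^{-1/m}$. Then $2\mu/\delta\ge A$, so $\delta\le\rho/A$ and $2\delta\le\mu$. Moreover, $u\le2^mu(\bar z)$ in $B_\mu(\bar z)$. Thus $u^{p-1}\le4\delta^{-2}$ in $B_{2\delta}(\bar z)$, and the linear Harnack inequality gives $u\ge c\,u(\bar z)$ in $B_\delta(\bar z)$. Since $u(\bar z)^{p+1}\delta^n=1$, the lemma follows.
\end{proof}

Both of our ends lead to a limit equation of the form
\begin{equation}\label{eq:limit}
v_{tt}-\beta v_t+\Delta_Sv-\gamma v+v^p=0\quad\mbox{on }\R\times S,\qquad\beta,\gamma>0,
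\end{equation}
where $S$ is a unit sphere or a single point. Its energy
\begin{equation}\label{eq:energy}
e(t)=\int_S\Big(\frac12v_t^2-\frac12|\nabla_Sv|^2-\frac\gamma2v^2+\frac{v^{p+1}}{p+1}\Big)
\end{equation}
satisfies $e'=\beta\int_Sv_t^2$. For a solution independent of $t$,
\begin{equation}\label{eq:stat}
\int_S(|\nabla_Sv|^2+\gamma v^2)=\int_Sv^{p+1},\qquad e=-\frac1n\int_Sv^{p+1}.
\end{equation}

\begin{lem}\label{lem:limit}
Let $v\ge0$ be a bounded solution of \eqref{eq:limit}. If $v^{p-1}\le\gamma/2$ for $t\le0$, then $v\equiv0$.
\end{lem}

\begin{proof}
By elliptic estimates $e$ is bounded, so $v_t\in L^2(\R\times S)$. Hence, along some sequences $t\to\pm\infty$, the translates of $v$ converge in $C^2_{loc}$ to solutions $v_\pm$ independent of $t$. The first identity in \eqref{eq:stat} gives $v_-=0$, and the second gives $0=e(-\infty)\le e(+\infty)\le0$. Thus $v_t\equiv0$ and $v=v_-=0$.
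\end{proof}

The maximum principle will be applied in the following form.

\begin{lem}\label{lem:compare}
Let $u>0$ solve $L_gu=u^p$ on a closed region with compact boundary. Suppose that $W_1,W_2>0$ satisfy $L_gW_i>u^{p-1}W_i$ there, and that $u/W_1\to0$ at infinity. Then $u\le CW_2$ for some $C$.
\end{lem}

\begin{proof}
Choose $C$ with $u\le CW_2$ on the boundary, and let $W=CW_2+\va W_1$. At an interior maximum of $u/W$ we would have $L_gu/u\ge L_gW/W>u^{p-1}$, which is false. Hence $u\le W$. Now let $\va\to0$.
\end{proof}

\begin{defn}\label{def:gap}
An open set $E\subset M$ has the \emph{gap property} if there are a compact set $K\subset E$ and $\va>0$ such that the following holds. Whenever $u>0$ solves $L_gu=u^p$ in $E$ and
\[
\int_Ku^{p-1}\,\ud v_g\le\va,
\]
some curve in $E$ that leaves every compact subset of $\overline E$ has finite length in $u^{2/m}g$.
\end{defn}

This property depends only on the conformal class of $g$ on $\overline E$, since a conformal change alters the integral by a bounded factor.

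\section{Conformal necks and handles}\label{sec:surgery}

The first lemma is a well-known conformally flat version of the neck construction of Gromov and Lawson \cite{GL}.

\begin{lem}\label{lem:neck}
Let $g=w^{2/m}\ud x^2$ have positive scalar curvature on $\overline B_1$. For every small $a>0$ there is a conformal metric of positive scalar curvature on $B_1\setminus\{0\}$ which equals $g$ near $\partial B_1$ and equals the round cylinder $a^2|x|^{-2}\ud x^2$ near $0$.
\end{lem}

\begin{proof}
Positive scalar curvature means $\Delta w<0$. Define $\rho$ by $(a/\rho)^m=\sup w+3$, so that $\rho<1/2$ for small $a$. Let $\chi\in C_c^\infty(B_1)$ be nonnegative and equal to $1$ on $B_{1/2}$, and put
\[
w_1=w+\va\chi|x|^{2-n},\qquad w_2=a^m|x|^{-m}.
\]
Choose $0<\va\le\rho^{n-2}$ so small that $\Delta w_1<0$. We also have $\Delta w_2<0$. Let $\Phi$ be smooth and convex with $\Phi(s)=|s|$ for $|s|\ge1$. On $0<|x|\le\rho$ define
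\[
\hat w=\tfrac12\big(w_1+w_2-\Phi(w_1-w_2)\big).
\]
This function is positive, because $w_2\ge3$ there. Since $|\Phi'|\le1$ and $\Phi''\ge0$, it satisfies $\Delta\hat w<0$. It equals $w_1$ near $|x|=\rho$ and $w_2$ near $0$. Extending it by $w_1$ gives the required conformal factor.
\end{proof}

\begin{lem}\label{lem:handle}
Let $(M,g)$ be complete and connected with $0<c\le R_g\le C$, and let $B\subset M$ be identified conformally with $B_3$. Then there are a manifold $M'=M\#N(\Sp^1\times\Sp^{n-1})$, whose handles are attached inside $B$, and a smooth family of metrics $g_s$, $0\le s\le1$, on $M'$ with
\[
\lambda(g_s)>0\quad\mbox{for }s<1,\qquad\lambda(g_1)=0.
\]
They are locally conformally flat on $B$ and the handles, and equal $g$ outside a fixed compact subset of that region.

If $(M,g)$ is the round sphere, we may also arrange the following. Near a nonseparating sphere $\Sigma=\{t=0\}$ we have $g_1=\ud t^2+g_{\Sp^{n-1}}$, and $t\mapsto-t$ extends to an isometry of $(M',g_1)$.
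\end{lem}

\begin{proof}
Let $\sigma$ be the reflection in a hyperplane through $0$. For small $\rho_1$, choose points $x_1,\dots,x_{2N}\in B_1$ at mutual distance at least $10\rho_1$, with $x_{N+i}=\sigma x_i$ and $N\ge c(n)\rho_1^{-n}$. Let $\tilde g$ be a conformal metric on $M\setminus\{x_i\}$ that equals $|x-x_i|^{-2}\ud x^2$ on $B_{2\rho_1}(x_i)$ and equals $g$ outside the balls $B_{3\rho_1}(x_i)$.

For $0<\rho\le\rho_1$, remove the balls $B_\rho(x_i)$ and identify $\partial B_\rho(x_i)$ with $\partial B_\rho(x_{N+i})$ by $\sigma$. Then $\tilde g$ descends to a smooth metric $\tilde g_\rho$. The transition maps are the M\"obius transformations obtained by composing $\sigma$ with the inversions in $\partial B_\rho(x_i)$. Varying $\rho$ only changes the length of $N$ round cylinders, so we may regard $\tilde g_\rho$ as a smooth family on a fixed manifold $M'$. In particular, $\lambda(\tilde g_\rho)$ is continuous in $\rho$.

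Write $\tilde g=\tilde w^{2/m}\ud x^2$ on $B$, and fix $\xi\in C_c^\infty(B_3)$ with $\xi=1$ on $B_2$. Then $\xi/\tilde w$ is Lipschitz on $M'$. Since $\tilde w=|x-x_i|^{-m}$ near $x_i$, integration by parts gives
\[
Q_{\tilde g_\rho}(\xi/\tilde w)=\int_{B_3}|\nabla\xi|^2\,\ud x-2Nm|\Sp^{n-1}|\rho^{n-2}.
\]
As $N\rho_1^{n-2}\ge c\rho_1^{-2}$, we can fix $\rho_1$ so that $\lambda(\tilde g_{\rho_1})<0$.

Next apply Lemma \ref{lem:neck} to $g$ near each $x_i$, with a common radius $a$. For small $\rho$, the resulting metric descends to $M'$ and has uniformly positive scalar curvature. It is conformal to $\tilde g_\rho$ and agrees with it outside a compact set. Hence $\lambda(\tilde g_\rho)>0$ for small $\rho$. We obtain $g_s$ by increasing $\rho$ up to the first zero of $\lambda(\tilde g_\rho)$.

On the round sphere, use stereographic coordinates and choose $\tilde g$ invariant under $\sigma$. Then $\sigma$ induces the required isometry, with $\Sigma=\partial B_\rho(x_1)$.
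\end{proof}

\section{Upper bound and asymptotics near a cusp}\label{sec:cusp}

In this section $1\le r<m$, $k=n-r$ and $\T^r=\R^r/\mathcal L$. We lift solutions of \eqref{eq:cusp} to $\mathcal L$-periodic functions on $\{|x|>1\}\subset\R^k\times\R^r$.

\begin{prop}\label{prop:upper}
There are $R_0$ and $C$, depending only on $n$ and $\mathcal L$, such that every positive solution of \eqref{eq:cusp} satisfies
\begin{equation}\label{eq:upper}
\sup_{R\le|x|\le2R}u\le CR^{-m},\qquad \sup_{R\le|x|\le2R}u\le C\inf_{R\le|x|\le2R}u\qquad\mbox{for }R\ge R_0.
\end{equation}
\end{prop}

\begin{proof}
Let $z=(x,y)$ with $|x|>20$, and put $\rho=|x|/20$ and $A=\rho\,u(z)^{1/m}$. Suppose that $A\ge4$, and let $B_\delta(\bar z)$ be given by Lemma \ref{lem:select}. Since $\delta\le\rho/A$, the ball $B_{2\rho}(z)$ contains at least $c\min(\rho,A)^r$ disjoint $\mathcal L$-translates of $B_\delta(\bar z)$. Comparison with the Green potential of $u^p$ in $B_{10\rho}(z)$ gives
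\[
u(\bar z)\inf_{B_{4\rho}(z)}u\ge c\rho^{2-n}u(\bar z)\int_{B_{2\rho}(z)}u^p\ge c\rho^{2-n}\min(\rho,A)^r.
\]
By Proposition \ref{prop:schoen}, $\min(\rho,A)\le C$. Hence $A\le C$ once $|x|$ is large, which is the first estimate. It implies $u^{p-1}\le C|x|^{-2}$, so the second estimate follows from the linear Harnack inequality and periodicity.
\end{proof}

Let $u_j$ be solutions of \eqref{eq:cusp} and let $R_j\to\infty$. By \eqref{eq:upper} and elliptic estimates, a subsequence of $R_j^mu_j(R_jx,R_jy)$ converges in $C^2_{loc}(\{x\ne0\})$. The periods tend to zero, so the limit is a function $U(x)$, with $0\le U\le C|x|^{-m}$ and $-\Delta U=U^p$ in $\R^k\setminus\{0\}$. Then $v(t,\theta)=e^{mt}U(e^t\theta)$ is a bounded solution of \eqref{eq:limit} with
\begin{equation}\label{eq:param}
S=\Sp^{k-1},\qquad\beta=r,\qquad\gamma=m(k-2-m)=m(m-r).
\end{equation}
We call $v$ a \emph{blow-down limit}.

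\begin{lem}\label{lem:fast}
If $u>0$ solves \eqref{eq:cusp} and $|x|^2u^{p-1}\le\gamma/2$ for large $|x|$, then $|x|^{k-2}u$ stays between two positive constants as $|x|\to\infty$.
\end{lem}

\begin{proof}
The lower bound holds because $u$ is positive and superharmonic. We have
\[
-\Delta|x|^{-\alpha}=\alpha(k-2-\alpha)|x|^{-\alpha-2},
\]
and the coefficient equals $\gamma$ at $\alpha=m$. Thus Lemma \ref{lem:compare} applies with $W_i=|x|^{-\alpha_i}$, where $\alpha_1<m<\alpha_2$ are close to $m$. It gives $u^{p-1}\le C|x|^{-2-2\delta}$ for some $\delta>0$. We apply it again for large $|x|$ with $W_2=|x|^{2-k}-|x|^{2-k-\delta}$, for which $-\Delta W_2=\delta(k-2+\delta)|x|^{-k-\delta}$. This gives the upper bound.
\end{proof}

\begin{prop}\label{prop:gapcusp}
The set $\{|x|>1\}\subset\R^k\times\T^r$ has the gap property.
\end{prop}

\begin{proof}
Let $K=\{R_0\le|x|\le2R_0\}$. We claim that if $\int_Ku^{p-1}$ is small enough, then $|x|^2u^{p-1}<\gamma/2$ for all $|x|\ge R_0$.

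Otherwise there are solutions $u_j$ with $\int_Ku_j^{p-1}\to0$ for which this inequality first fails at some radius $R_j\ge R_0$. By \eqref{eq:upper}, $u_j\to0$ locally uniformly in $\{|x|\ge R_0\}$, so $R_j\to\infty$. A blow-down limit along $R_j$ satisfies $v^{p-1}\le\gamma/2$ for $t\le0$, with equality somewhere on $\{t=0\}$. This contradicts Lemma \ref{lem:limit}.

By the claim and Lemma \ref{lem:fast}, $u^{1/m}\le C|x|^{-(k-2)/m}$. Since $k-2>m$, radial rays have finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
By \cite{GS,BVV}, a positive solution of $-\Delta v+\gamma v=v^p$ on $\Sp^d$, $d\ge3$, is constant if $1<p<\frac{d+2}{d-2}$ and $0<(p-1)\gamma\le d$. Here $d=k-1<n$ and $(p-1)\gamma=k-2-r$. Thus the only nonnegative solutions of \eqref{eq:limit}, \eqref{eq:param} independent of $t$ are $0$ and $\gamma^{m/2}$. Their energies are $0$ and a number $e_*<0$.

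Let $e(t)$ be the expression \eqref{eq:energy} for the function $e^{mt}u(e^t\theta,0)$. It is bounded for large $t$, and we claim that it converges as $t\to\infty$. If not, there are an interval $[e_1,e_2]$ avoiding $0$ and $e_*$, with $e_1<e_2$, and times $s_j<t_j$ with $s_j\to\infty$, such that
\[
e(s_j)=e_2,\qquad e(t_j)=e_1,\qquad e\le e_2\ \mbox{ on }[s_j,t_j].
\]
A blow-down limit along $R_j=\exp(s_j)$ has nondecreasing energy, equal to $e_2$ at $t=0$. This forces $t_j-s_j\to\infty$ along the subsequence. The energy of the limit is then identically $e_2$ for $t\ge0$, so the limit is independent of $t$ there. This is impossible, because $e_2\notin\{0,e_*\}$.

Consequently, all blow-down limits of $u$ are independent of $t$ and have the same energy. Hence $|x|^mu$ converges uniformly to $\gamma^{m/2}$ or to $0$. In the second case Lemma \ref{lem:fast} applies.
\end{proof}

\section{A slowly varying end}\label{sec:chain}

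The following construction works in every dimension.

\begin{prop}\label{prop:chain}
For every $n\ge3$ there is a complete, connected, locally conformally flat $n$-manifold with two ends, whose scalar curvature lies between two positive constants, such that a neighborhood of one of its ends has the gap property.
\end{prop}

\begin{proof}
\emph{Step 1. A periodic scalar flat manifold.} Apply Lemma \ref{lem:handle} to the round sphere, and call the resulting closed manifold $X$. Let $\phi>0$ solve $L_{g_1}\phi=0$, normalized so that the scalar flat metric $g_*=\phi^{2/m}g_1$ has volume $1$. The first eigenvalue is simple, so $\phi$ is even in $t$ near $\Sigma$. Choose a smooth function $\chi(t)\ge0$, $\chi\not\equiv0$, compactly supported in an interval $(0,t_0)$ on which $|\phi_t|<m\phi$. For $0\le\ell\le1$, let $h_\ell$ equal
\[
\phi^{2/m}\big((1+\ell\chi)^2\ud t^2+g_{\Sp^{n-1}}\big)
\]
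on this collar and $g_*$ elsewhere. These metrics are locally conformally flat, and $V_{h_\ell}=\ell q+O(\ell^2)$ for a smooth function $q$. By the conformal invariance of $Q$,
\[
b_0:=\int_Xq\,\ud v_{g_*}=\frac{\ud}{\ud\ell}\Big|_{\ell=0}Q_{h_\ell}(1)=\iint\chi\,\big(|\nabla_\theta\phi|^2+m^2\phi^2-\phi_t^2\big)\,\ud\theta\,\ud t>0.
\]

Let $Z=\bigcup_{j\in\Z}X_j$ be the infinite cyclic cover obtained by cutting $X$ along $\Sigma$. Integrating the harmonic one-form dual to $\Sigma$, we get a $g_*$-harmonic function $\tau$ on $Z$ that increases by $1$ under the deck transformation $X_j\to X_{j+1}$. Below, gradients are taken with respect to $g_*$. Put
\[
a_0=\int_X|\nabla\tau|^2\,\ud v_{g_*},\qquad\Lambda=\frac{a_0}{b_0}\big(m(m+1)+1\big).
\]

\medskip
\emph{Step 2. The metric and the barriers.} For a large number $J$, define $g$ on $Z$ by
\[
g=h_{\ell_j}\ \mbox{ on }X_j,\qquad\ell_j=\frac{\Lambda}{J^2+j^2},
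\]
and let $\omega=(J^2+\tau^2)^{1/2}$. With constants independent of $J$,
\begin{equation}\label{eq:slow}
g-g_*=O(\omega^{-2})\ \mbox{ in every }C^l,\qquad V_g=\Lambda q\,\omega^{-2}+O(\omega^{-3}).
\end{equation}
For $|\alpha-m|\le1/4$, let $\zeta_\alpha$ be the solution of mean zero on $X$ of
\[
\Delta_{g_*}\zeta_\alpha=\Lambda(q-b_0)-\alpha(\alpha+1)(|\nabla\tau|^2-a_0),
\]
and put $W_\alpha=\omega^{-\alpha}+\zeta_\alpha\omega^{-\alpha-2}$. Since $\Delta_{g_*}\omega^{-\alpha}\le\alpha(\alpha+1)\omega^{-\alpha-2}|\nabla\tau|^2$, we obtain from \eqref{eq:slow} that
\begin{equation}\label{eq:barrier}
L_gW_\alpha\ge\Big(a_0\big(1+m(m+1)-\alpha(\alpha+1)\big)-C\omega^{-1}\Big)\omega^{-\alpha-2}.
\end{equation}
Also $L_gW_\alpha\le C\omega^{-\alpha-2}$. Fix $J$ large. Then $W_m$ is comparable to $\omega^{-m}$, and $L_gW_m$ is comparable to $\omega^{-m-2}=\omega^{-mp}$. Hence the scalar curvature of $W_m^{2/m}g$ lies between two positive constants. This metric is comparable to $\omega^{-2}g_*$, so it is complete.

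It remains to prove the gap property of $E=\{\tau>0\}$ for $g$. Let $u>0$ solve $L_gu=u^p$ in $E$. In Steps 3 and 4, all constants and all lower bounds required of $R$ are independent of $u$.

\medskip
\emph{Step 3. A priori estimates.} By construction, every point of $Z$ is the center of a conformal chart $B_3$ in which $g=w^{2/m}\ud x^2$ and $C^{-1}\le w\le C$. Fix $D\ge2$ so that $D_R=\{|\tau-R|\le D\}$ contains the charts centered on $\{\tau=R\}$. Choose a nonnegative $\vartheta\in C_c^\infty(-2,2)$, positive on $[-1,1]$, with $\sum_j\vartheta(\cdot-j)=1$. Define
\[
U(R)=\frac1{a_0}\int_Z\vartheta(\tau-R)|\nabla\tau|^2u\,\ud v_{g_*}.
\]
This is an average of $u$ with total weight $1$. For large $R$, the weak Harnack inequality for supersolutions gives
\begin{equation}\label{eq:weak}
\inf_{D_R}u\le U(R)\le C\int_{D_R}u\le C\inf_{D_R}u.
\end{equation}
We have $\Delta_{g_*}\vartheta(\tau-R)=\vartheta''(\tau-R)|\nabla\tau|^2$. Testing the equation with $\vartheta(\tau-R)$, and using \eqref{eq:slow} and \eqref{eq:weak}, we find that $Y=U'/U$ satisfies
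\begin{equation}\label{eq:riccati}
Y'+Y^2+\frac1{a_0U}\int_Z\vartheta(\tau-R)u^p\,\ud v_g\le\frac C{R^2}.
\end{equation}
If $R|Y(R)|$ were large, then $Y$ would blow up within $[R/2,2R]$, forward if $Y(R)<0$ and backward if $Y(R)>0$. Hence $|Y|\le C/R$, and $U$ varies by a bounded factor on $[R,2R]$. The integral in \eqref{eq:riccati} is at least $cU^p$. Integrating \eqref{eq:riccati} over $[R,2R]$, and then over $[R-D,R+D]$, we obtain
\begin{equation}\label{eq:apriori}
|U'(R)|\le\frac CRU(R),\qquad U(R)\le CR^{-m},\qquad\int_{D_R}u^p\le\frac CR\inf_{D_R}u.
\end{equation}

Take a chart centered on $\{\tau=R\}$, in which $\tilde u=wu$ solves $-\Delta\tilde u=\tilde u^p$. If $\tilde u(0)\ge4^m$, then Lemma \ref{lem:select}, \eqref{eq:apriori} and Proposition \ref{prop:schoen} give
\[
c\le\sup_{B_1}\tilde u\int_{B_1}\tilde u^p\le\frac CR\,\sup_{B_1}\tilde u\,\inf_{B_2}\tilde u\le\frac CR.
\]
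This is false for large $R$. Thus $u\le C$ for large $\tau$, and the linear Harnack inequality shows that $u$ is comparable to $U(\tau)$. In fact,
\begin{equation}\label{eq:ratio}
u/U(\tau)\to1\quad\mbox{as }\tau\to\infty,\mbox{ uniformly in }u.
\end{equation}
To see this, take solutions $u_j$ and points $z_j$ with $\tau(z_j)\to\infty$. Move $z_j$ into $X_0$ by a deck transformation and divide $u_j$ by $U_j(\tau(z_j))$. By \eqref{eq:slow} and \eqref{eq:apriori}, a subsequence converges to a bounded harmonic function on $(Z,g_*)$. This function is constant, since $Z$ has linear volume growth. By the definition of $U$, the constant is $1$.

\medskip
\emph{Step 4. Blow-down limits.} Let $u_j$ be solutions and let $R_j\to\infty$. By \eqref{eq:apriori}, a subsequence of $R_j^mU_j(R_js)$ converges locally uniformly on $(0,\infty)$ to a function $0\le\tilde U(s)\le Cs^{-m}$. For $f\in C_c^\infty(0,\infty)$ and $s=\tau/R_j$,
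\[
L_g\big(f(\tau/R_j)\big)=R_j^{-2}\big(-f''(s)|\nabla\tau|^2+\Lambda q\,s^{-2}f(s)\big)+O(R_j^{-3}).
\]
Test the equation of $u_j$ with $R_j^{m+1}f(\tau/R_j)$. By \eqref{eq:ratio}, the integrals are, up to $o(1)$, Riemann sums over the pieces of $Z$. In the limit the periodic coefficients are replaced by their means, and we get
\[
-a_0\tilde U''+\Lambda b_0s^{-2}\tilde U=\tilde U^p.
\]
By the choice of $\Lambda$, the bounded function $v(t)=a_0^{-m/2}e^{mt}\tilde U(e^t)$ solves
\[
v''-(n-1)v'-v+v^p=0.
\]
This is \eqref{eq:limit} with $\gamma=1$ and $S$ a point.

\medskip
\emph{Step 5. The gap property.} Fix $R_0$ large and let $K=\{R_0\le\tau\le2R_0\}$. We claim that if $\int_Ku^{p-1}$ is small enough, then
\begin{equation}\label{eq:small}
R^2U(R)^{p-1}<a_0/2\quad\mbox{for all }R\ge R_0.
\end{equation}
Otherwise take solutions $u_j$ with $\int_Ku_j^{p-1}\to0$ for which \eqref{eq:small} first fails at $R_j$. Then $U_j(R_0)\to0$, so $R_j\to\infty$ by \eqref{eq:apriori}. The limit from Step 4 satisfies $v^{p-1}\le1/2$ for $t\le0$, with equality at $t=0$. This contradicts Lemma \ref{lem:limit}.

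By \eqref{eq:small} and \eqref{eq:ratio}, $u^{p-1}\le\frac23a_0\omega^{-2}$ for large $\tau$. In view of \eqref{eq:barrier}, Lemma \ref{lem:compare} applies there to $W_{\alpha_1}$ and $W_{\alpha_2}$, where $\alpha_1<m<\alpha_2$ are close to $m$. Thus $u^{1/m}\le C\tau^{-\alpha_2/m}$. Lift to $Z$ a loop in $X$ that crosses $\Sigma$ once. Since $\alpha_2>m$, the forward tail of this periodic curve has finite length in $u^{2/m}g$.
\end{proof}

\section{Excluding constant positive scalar curvature}\label{sec:pos}

\begin{prop}\label{prop:pos}
Let $(M,g)$, $B$, $M'$ and $g_s$ be as in Lemma \ref{lem:handle}. Suppose that $E\subset M$ has the gap property and that $\overline E\cap B=\emptyset$. Then the following holds for all $s<1$ close to $1$.
\begin{itemize}
\item[(i)] No complete metric conformal to $g_s$ has constant positive scalar curvature.
\item[(ii)] There is a function $w$ with $1\le w\le C$ such that the scalar curvature of $w^{2/m}g_s$ lies between two positive constants. If the curvature tensor of $g$ and all its covariant derivatives are bounded, then $w^{2/m}g_s$ has bounded curvature.
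\end{itemize}
\end{prop}

\begin{proof}
Choose $f\in C_c^\infty(M')$ with $f\ge0$ and $V_{g_s}+f\ge c>0$ for all $s$.

(i) Let $\eta_j\ge0$ satisfy $\|\eta_j\|_{L^2}=1$ and $Q_{g_1}(\eta_j)\to0$. This sequence is bounded in $H^1$, and $\int f\eta_j^2\ge c-o(1)$. By Rellich's theorem and lower semicontinuity, a weak limit $\phi\in H^1$ satisfies $\phi\not\equiv0$ and $Q_{g_1}(\phi)\le0$. Since $\lambda(g_1)=0$, it follows that $L_{g_1}\phi=0$ and $\phi>0$.

Let $K$ and $\va$ be as in Definition \ref{def:gap}, and normalize $\phi\ge1$ on $K$. For a cut-off function $\chi$ we have $Q_{g_1}(\chi\phi)=\int\phi^2|\nabla\chi|^2$. As $g_1$ is complete, we obtain a compactly supported $\eta=\chi\phi$ with $\eta\ge1$ on $K$ and $Q_{g_1}(\eta)<\va$. Then $Q_{g_s}(\eta)<\va$ for $s$ close to $1$.

Now let $u>0$ solve $L_{g_s}u=u^p$ on $M'$. Testing with $\eta^2/u$ gives
\[
\int_Ku^{p-1}\le\int_{M'}u^{p-1}\eta^2=Q_{g_s}(\eta)-\int_{M'}\Big|\nabla\eta-\frac\eta u\nabla u\Big|^2<\va.
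\]
Since $g_s=g$ on $\overline E$, the gap property shows that $u^{2/m}g_s$ is incomplete.

(ii) Since $\lambda(g_s)>0$, there is a solution $h\in H^1$ of $L_{g_s}h=f$, and $h\ge0$. Let $h_0$ be the maximum of $h$ on the support of $f$. On $\{h>h_0\}$ we have $f=0$ and $V_{g_s}\ge c$, so testing with $(h-h_0)^+$ gives $h\le h_0$. Put $w=1+h$. Then $L_{g_s}w=V_{g_s}+f$ lies between two positive constants, and so does $w^{-p}L_{g_s}w$. Under the additional hypothesis, Schauder estimates on small balls in the tangent spaces, with the metric pulled back by the exponential map, bound $\nabla w$ and $\nabla^2w$. This bounds the curvature.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
Let $k=n-r$, $\T^r=\R^r/\Z^r$, and consider on $\R^k\times\T^r$ the metric
\begin{equation}\label{eq:model}
g=\frac{\ud x^2+\ud y^2}{1+|x|^2},\qquad\mbox{for which}\qquad V_g=m\,\frac{k+(m-r)|x|^2}{1+|x|^2}.
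\end{equation}
It is complete and has finite volume, and its curvature tensor is bounded together with all covariant derivatives. Since $r<m$, its scalar curvature lies between two positive constants.

By Proposition \ref{prop:gapcusp}, we may apply Proposition \ref{prop:pos} with $E=\{|x|>1\}$ and a Euclidean ball $B\subset\{|x|<1\}\times(0,1)^r$. After multiplication by a constant, the metric $w^{2/m}g_s$ has the stated properties.

Let $\Gamma$ be generated by the translations $\Z^r$ and the $N$ transition maps in the proof of Lemma \ref{lem:handle}. By Poincar\'e's polyhedron theorem, $\Gamma$ is discrete and is the free product of $\Z^r$ with a free group of rank $N$. It has a fundamental polyhedron in the upper half-space bounded by $2r$ vertical hyperplanes and $2N$ disjoint hemispheres. Thus $\Gamma$ is nonelementary and geometrically finite, and $(M',g_s)$ is conformal to $\Omega/\Gamma$.
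\end{proof}

\section{Excluding constant nonpositive scalar curvature}\label{sec:nonpos}

We now construct an end shaped like a ladder, with long rungs and one very long rail. Apply Lemma \ref{lem:neck} at three points of the round sphere, with a small radius $a$, and truncate the cylinders. This gives a compact locally conformally flat manifold of positive scalar curvature with three cylindrical boundary components. Take copies $P_j$ and $P_j'$ of it, for $j\ge1$, and join them by round cylinders of radius $a$ as follows:
\begin{itemize}
\item $P_j$ to $P_{j+1}$ by a cylinder of length $1$;
\item $P_j$ to $P_j'$ by a cylinder of length $j^2$;
\item $P_j'$ to $P_{j+1}'$ by a cylinder of length $j^3$.
\end{itemize}
Attach a half-infinite cylinder to the remaining boundary component of $P_1'$. The result is a complete locally conformally flat manifold $(H,g)$ with one cylindrical boundary component, which lies on $P_1$. It has bounded geometry, and its scalar curvature lies between two positive constants.

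\begin{prop}\label{prop:ladder}
If $u>0$ solves $L_gu=\kappa u^p$ on $H$ with $\kappa\in\{-1,0\}$, then some curve that leaves every compact subset of $H$ has finite length in $u^{2/m}g$.
\end{prop}

\begin{proof}
Constants may now depend on $u$. Let $b_j=\max_{P_j'}u$. We have
\begin{equation}\label{eq:growth}
\max_{P_j}u\le Ce^{Cj},\qquad b_j\le Ce^{Cj^2}.
\end{equation}
For $\kappa=0$ this follows from the Harnack inequality, since $P_j$ and $P_j'$ lie at distances $O(j)$ and $O(j^2)$ from $P_1$. For $\kappa=-1$ we have $\Delta_gu\ge u^p$, and $u$ is bounded by the Keller--Osserman estimate.

In both cases $L_gu\le0$. On a cylinder of length $\ell$ with axial coordinate $t\in[0,\ell]$, we have $V_g=\mu^2$, where $\mu=m/a$. The maximum principle gives
\begin{equation}\label{eq:cyl}
u\le e^{-\mu t}\max_{t=0}u+e^{-\mu(\ell-t)}\max_{t=\ell}u.
\end{equation}
For $j\ge2$, enlarge $P_j'$ by collars of length $1$ in the three adjacent cylinders. Since $V_g>0$, the maximum of $u$ on the enlarged set is attained on its boundary. By \eqref{eq:growth} and \eqref{eq:cyl},
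\[
b_j\le e^{-\mu}b_j+Ce^{Cj-\mu j^2}+Ce^{C(j+1)^2-\mu(j-1)^3}.
\]
Hence $b_j\le Ce^{-j}$.

Consider a curve that crosses each $P_j'$ along a path of bounded $g$-length and runs axially along the cylinders joining them. By \eqref{eq:cyl}, its length in $u^{2/m}g$ on the cylinder from $P_j'$ to $P_{j+1}'$ is at most $C(b_j^{1/m}+b_{j+1}^{1/m})$. Its total length is therefore at most $C\sum_jb_j^{1/m}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a}]
For $n=3,4$, let $M_0$ be the manifold of Proposition \ref{prop:chain}, with $E=\{\tau>0\}$. For $n\ge5$, let $M_0$ be the manifold \eqref{eq:model} with $r=1$, with $E=\{|x|>1\}$. In both cases $E$ has the gap property.

Apply Lemma \ref{lem:neck} in a small ball disjoint from $\overline E$, truncate the resulting cylinder, and attach $H$, using the same small radius $a$. We obtain a complete, connected, locally conformally flat manifold whose scalar curvature lies between two positive constants. If $n\ge5$, its curvature tensor is bounded together with all covariant derivatives.

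Now apply Proposition \ref{prop:pos} with a ball $B$ disjoint from $\overline E$ and $H$. Let $g$ be a constant multiple of the metric in part (ii), chosen so that $1\le R_g\le C$. It is complete and locally conformally flat, and has bounded curvature if $n\ge5$. By part (i), no solution of \eqref{eq:main} with $\kappa=1$ gives a complete metric. The conformal class on $H$ has not changed, so Proposition \ref{prop:ladder} gives the same conclusion for $\kappa=0$ and $\kappa=-1$.
\end{proof}

\end{document}
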